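# Determinantal multi-channel phase space with amplitude-independent weight bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-channel generators build their mappings from the diagrams of a given process, and their efficiency is established by numerical trial. We construct a generator for $2\to n$ scattering that uses no information about the amplitude, and we prove a bound on its event weights. Its channels sum to one $(n-1)\times(n-1)$ determinant, which costs $O(n^4)$ operations. For tree-level matrix elements obeying a mild condition on masses and widths, each event weight is at most $CL^{2n-3}$ times the cross section in a factor-two window of invariants around that event, up to a remainder proportional to a resolution parameter $\delta$. Here $L\simeq\ln(1/\delta)$, and $C$ is independent of the energy, the mass hierarchies and the couplings. One event sample therefore serves all these amplitudes and all cuts at once. No generator satisfies the bound with a smaller power of $L$. For $l\bar l\to\nu_l\bar\nu_lt\bar tH$, $l\bar\nu_lt\bar bH$ and $l\bar lt\bar tH$ in the SMEFT, the unweighting efficiency is at least $c/\ln^7s$ as $s\to\infty$. For soft vector-boson emission, unadapted single-diagram channels lose a power of the energy in every gauge, whereas the new generator loses at most $\ln^3s$.

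## I. Introduction

A collider simulation starts from phase-space points weighted by a squared matrix element, and the largest weights determine its cost. The problem is acute at multi-TeV lepton colliders. The relevant invariants range from below $m_e^2$ up to $s$, and the regions of interest often carry a small part of the total rate.

Flat sampling [1] covers such regions poorly. The usual remedy is a sum of mappings adapted to the propagators [2,3], refined by adaptive grids or neural networks [4–6]. Other generators follow antenna functions [7], parton showers [8] or collider variables [9]. To our knowledge, none of them comes with a proved weight bound for general tree amplitudes. Rare large weights do occur in practice, as documented in Appendix B of Ref. [10].

The starting point of this paper is the work of Hagiwara, Kanzaki, Maltoni, Mawatari and Zheng [11]. They use the single-diagram-enhanced (SDE) decomposition [3],
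$$
d\sigma=\sum_k d\Phi\,|\mathcal M_k|^2\,\frac{|\sum_j\mathcal M_j|^2}{\sum_l|\mathcal M_l|^2}, \tag{1}
$$
with amplitudes in the Feynman-diagram (FD) gauge [12], and obtain stable cross sections for
$$
l\bar l\to\nu_l\bar\nu_lt\bar tH,\qquad l\bar\nu_lt\bar bH,\qquad l\bar lt\bar tH \tag{2}
$$
up to 100 TeV. Each diagram has its own channel. The method relies on two expectations: the ratio in Eq. (1) is of order one, and the propagators account for the peaks of $|\mathcal M_k|^2$.

We obtain a guarantee that needs neither expectation. We show that every phase-space point is the centre of an explicit box on which all propagator denominators are nearly constant simultaneously. The numerator is a polynomial, so its value at the centre is bounded by a multiple of its average over the box, whatever cancellations it contains. A sampling density of the order of the inverse box volume therefore works for all these amplitudes at once. One determinant supplies such a density.

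The closest rigorous work we know is tropical sampling [13], which bounds the weights for Feynman integrals with a density built from the given integrand. The idea of one density that dominates a whole function space is familiar from Christoffel-function sampling in approximation theory [14]. Our light-cone variables are a form of the simplex-times-sphere description of phase space [15]. The determinantal generator, the simultaneous control of the denominators and the resulting sharp bound are new here.

Section II defines the generator. Section III proves the weight bound, and Sec. IV shows that its power of $L$ is optimal. Section V treats the processes (2) and compares with SDE channels. Section VI summarizes. Two technical lemmas are proved in the appendices. All results are analytic.

## II. Light-cone units of $n$-body phase space

### A. Overview of general $n$-body phase space

Two beams $p_a,p_b$ of mass $m$ produce $n\ge3$ particles of masses $m_i\ge0$. We work in the c.m. frame, set $\sqrt s=1$, and assume
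$$
\sum_im_i\le\tfrac12,\qquad m\le\tfrac18 .
$$
We write $p^\pm=p^0\pm p^3$ and $p^\perp=p^1+ip^2$, with $p_a$ along $+z$. For a set $A$ of final particles, $P_A=\sum_{i\in A}p_i$ and $\bar A$ is the complement. The flux factor is omitted, so $\sigma(S)=\int_Sf\,d\Phi_n$, where $f$ is the spin-summed squared amplitude.

Massive momenta are obtained from massless momenta $q_i$, of energies $e_i$, by the RAMBO map [1]:
$$
\vec p_i=\xi\vec q_i,\qquad E_i=\sqrt{m_i^2+\xi^2e_i^2},\qquad\sum_iE_i=1 .
$$
Then $\frac12\le\xi\le1$ and
$$
d\Phi_n=J\,d\Phi_n^0,\qquad J=\xi^{2n-3}\,\frac{\prod_i(\xi e_i/E_i)}{\sum_i\xi^2e_i^2/E_i}.
$$
Flat sampling has the weight $W_0=\Phi^0_nJf$, where $\Phi_n^0$ is the massless phase-space volume.

To parametrize the $q_i$, take $z_1=1$, $z_2,\dots,z_n>0$, and a complex vector $v$ in the hyperplane
$$
H=\Big\{v\in\mathbb C^n:\ \sum_iz_iv_i=0\Big\}.
$$
With $Z=\sum_iz_i$ and $R=\sum_iz_i|v_i|^2$, put
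$$
q_i^+=\frac{z_i}{Z},\qquad q_i^\perp=\frac{z_iv_i}{\sqrt{ZR}},\qquad q_i^-=\frac{z_i|v_i|^2}{R}. \tag{3}
$$
These momenta are massless and sum to $(1,\vec0)$. The scale $R$ is a redundant variable. Let $d\nu$ be the Euclidean volume on $H$ for the norm $\sqrt R$. Then
$$
d\Phi_n^0\,dR=c_nZ^{-n}R^{2-n}\prod_{i\ge2}dz_i\,d\nu,\qquad c_n=2^{1-n}(2\pi)^{4-3n}. \tag{4}
$$
To see this, write $d^3q/2e=dq^+d^2\omega/2$ with $\omega=q^\perp/\sqrt{q^+}$. Conservation of $q^+$ gives the measure $Z^{-n}\prod dz_i$. Conservation of $q^\perp$ and $q^-$ places $\omega$ on the unit sphere of a hyperplane, and polar coordinates in that hyperplane give Eq. (4).

The *basic invariants* are $q_i^\pm$ together with
$$
s_{ij}=2q_i\cdot q_j=\frac{z_iz_j|v_i-v_j|^2}{ZR},
$$
$$
T_A=|Q_A^\perp|^2+Q_{\bar A}^+Q_A^-=\frac{|k_A|^2+z_{\bar A}\sum_{i\in A}z_i|v_i|^2}{ZR}. \tag{5}
$$
Here $A$ is a nonempty proper subset, $Q_A=\sum_Aq_i$, $z_A=\sum_Az_i$ and $k_A=\sum_Az_iv_i$. The $T_A$ are the momentum transfers of the massless process.

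The *window* $U(x)$ of a phase-space point $x$ is the set of points at which every basic invariant is within a factor two of its value at $x$.

### B. Building blocks of the generator

Label the particles so that $1=z_1\ge z_2\ge\dots\ge z_n$, and set $v_0=0$. We use two kinds of linear forms on $H$:
$$
a_{ij}=v_i-v_j\quad(0\le i<j\le n),\qquad K_j=\sum_{i\ge j}z_iv_i\quad(2\le j\le n). \tag{6}
$$
The *edges* $a_{ij}$ measure collinearity between two particles, or with the beam. The *cuts* $K_j$ measure transverse momentum transfer. There are $N_f=(n^2+3n-2)/2$ forms in all, and $H$ itself is the locus $K_1=0$. Their norms on $H$, for $i\ge1$, are
$$
\|a_{ij}\|^2=\frac1{z_i}+\frac1{z_j},\qquad\|a_{0j}\|^2=\frac1{z_j}-\frac1Z,\qquad\|K_j\|^2=\frac{z_{\ge j}(Z-z_{\ge j})}{Z},
$$
where $z_{\ge j}=\sum_{i\ge j}z_i$. We write $\hat\ell=\ell/\|\ell\|$.

Fix a resolution $0<\delta\le\frac12$ and let $L=\ln(1+1/\delta)$. Define probability densities on $(0,1)$ and on the complex unit disc by
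$$
\rho(z)=\frac1{L(z+\delta)},\qquad\rho_\perp(\zeta)=\frac{1+\rho(|\zeta|^2)}{2\pi}.
$$
One trial has four steps.

- **(S1)** Choose a particle uniformly and give it $z=1$. Draw the other $z_i$ independently from $\rho$, and relabel in decreasing order.
- **(S2)** Choose a set $B$ of $n-1$ forms uniformly. If they are dependent on $H$, return weight zero.
- **(S3)** For each $b\in B$, draw $\zeta_b$ from $\rho_\perp$. Solve $\hat b(v)=\zeta_b$ for $v\in H$.
- **(S4)** If $R\notin[\frac12,1]$, return weight zero. Otherwise construct the momenta from Eq. (3) and the RAMBO map.

For $R\le1$, every $\hat\ell(v)$ lies in the unit disc. Channel $B$ has density $|\det\hat B|^2\prod_{b\in B}\rho_\perp(\hat b(v))$ with respect to $d\nu$. The Cauchy–Binet formula sums all channels:
$$
g(z,v)=\frac1n\binom{N_f}{n-1}^{-1}\prod_{i\ge2}\rho(z_i)\;\det{}_H\Big[\sum_\ell\rho_\perp\big(\hat\ell(v)\big)\,\hat\ell^\dagger\hat\ell\Big]. \tag{7}
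$$
The event weight is
$$
W=\frac{2c_nZ^{-n}R^{2-n}\,Jf}{g}. \tag{8}
$$
By Eq. (4), $\langle W\,1_S\rangle=\sigma(S)$ for every $f$, $S$ and $\delta$, with zero-weight trials included in the average. The matrix in Eq. (7) has $O(n^2)$ rank-one terms, so $g$ costs $O(n^4)$ operations.

### C. Notes on the class of matrix elements

We call $f\ge0$ *admissible* if
$$
f=\frac{\mathcal N}{\prod_{k=1}^N|D_k|^2},\qquad D_k=\kappa_k^2-M_k^2+iM_k\Gamma_k. \tag{9}
$$
Here $\mathcal N$ is any polynomial of degree at most $d$ in the momentum components. Each denominator must be of one of two types, for a fixed $\gamma>0$.

- **Time-like:** $\kappa=P_A$, and either $M^2\le\sum_Am_i^2$ or $\Gamma\ge\gamma M$.
- **Space-like:** $\kappa=p_a-P_A$. One of $A,\bar A$ has total mass at least $2m$. In addition, either $M\ge m$ or the other set contains a particle of mass at least $m$.

A squared tree amplitude in a covariant gauge takes the form (9) after all diagrams are put over a common denominator. Higher-dimensional operators change only $\mathcal N$. For a gauge-invariant amplitude, $f$ may of course be evaluated in any gauge, including the FD gauge.

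The two conditions exclude resonances of zero width and space-like poles inside phase space. The second is automatic for massless beams. We do not require $f$ to be integrable, so massless QCD with cuts is covered.

From now on, $C$ and $c$ denote positive constants that depend only on $n,d,N,\gamma$. The notation $X\asymp Y$ means $cY\le X\le CY$.

## III. Determinantal multi-channel integration

**Theorem 1.** *For every admissible $f$ and almost every generated point $x$,*
$$
W(x)\le C\,L^{2n-3}\big[\sigma(U(x))+\delta\,W_0(x)\big]. \tag{10}
$$

Two consequences follow at once.

*Unweighting.* Let $\mathcal E_0=\sigma/\sup W_0$ be the unweighting efficiency of flat sampling. If $\delta\le\mathcal E_0$, then
$$
\mathcal E=\frac{\sigma}{\sup W}\ge\frac{c}{L^{2n-3}}. \tag{11}
$$
The number of trials per unweighted event thus drops from $1/\mathcal E_0$ to a power of $\ln(1/\mathcal E_0)$.

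*Cuts and tails.* For a region $S$, let $S^+=\bigcup_{x\in S}U(x)$. Then
$$
\frac{\langle W^21_S\rangle}{\sigma(S)^2}\le C L^{2n-3}\,\frac{\sigma(S^+)+\delta\sup_SW_0}{\sigma(S)}. \tag{12}
$$
The total cross section does not appear, so Eq. (12) controls the relative error in rare regions. The points can be generated before $f$ and $S$ are chosen.

The proof has four steps. Fix $x=(z,v)$ with ordered $z_i$, with $R\in[\frac12,1]$, and with all edges and denominators nonzero.

**(1) Identify the dominant channel.**

Assign to each form a scale,
$$
\mu(a_{ij})=|a_{ij}(v)|,\qquad\mu(K_j)=|K_j(v)|+z_j\max_{i<j}|v_i| . \tag{13}
$$
For a set $B$ of $n-1$ forms, let $\Delta_B(z)$ be the $n\times n$ determinant of $K_1$ and the forms in $B$, with respect to $v_1,\dots,v_n$. Put
$$
V_B=\frac{|\Delta_B(z)|}{\prod_{b\in B}\mu_b},\qquad V=\max_BV_B>0 .
$$
The polynomial $\Delta_B$ can have terms of both signs. The next lemma shows that these cannot cancel strongly in the dominant channel.

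**Lemma 1.** *For every $B$, $\Delta_B$ is a sum of at most $n^n$ terms of the form $\pm\prod z_i$. Each term has modulus at most $V\prod_{b\in B}\mu_b$.*

*Proof.* Regard the edges of $B$ as a graph on $\{0,\dots,n\}$. If it has a cycle, then $\Delta_B=0$. Otherwise, let $1=j_1<j_2<\dots<j_r$ index $K_1$ and the cuts in $B$. The $n-r$ edges form a forest with $r$ components $G_1,\dots,G_r$ besides the component of $0$.

Let $I_\alpha=[j_\alpha,j_{\alpha+1})$, with $j_{r+1}=n+1$. Eliminating the edge rows and subtracting consecutive cut rows gives
$$
\Delta_B=\pm\det\big[z_{I_\alpha\cap G_\beta}\big]_{\alpha,\beta=1}^r. \tag{14}
$$
Take a term $\prod_\alpha z_{i_\alpha}$ of this determinant. Relabel the components so that $i_\alpha\in I_\alpha\cap G_\alpha$, and let $g_\alpha=\min G_\alpha$.

Whenever $g_\alpha<j_\alpha$, replace the cut $K_{j_\alpha}$ by the edge $a_{0g_\alpha}$. This never happens for $\alpha=1$. Since $z_{i_\alpha}\le z_{j_\alpha}$, Eq. (13) gives
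$$
\frac{z_{i_\alpha}}{\mu(K_{j_\alpha})}\le\frac1{|v_{g_\alpha}|}=\frac1{\mu(a_{0g_\alpha})}. \tag{15}
$$
Call the resulting set $B'$. Its components not joined to $0$ are the $G_\alpha$ with $g_\alpha\ge j_\alpha$. None of them meets an earlier interval, so the matrix (14) for $B'$ is triangular. Its diagonal entries are at least $z_{i_\alpha}$, because the surviving intervals have only grown. Together with Eq. (15), this gives
$$
\frac{\prod_\alpha z_{i_\alpha}}{\prod_{b\in B}\mu_b}\le V_{B'}\le V.\qquad\square
$$

From now on $B$ denotes a set with $V_B=V$. Let $B-b+\ell$ be the set in which $b$ is replaced by $\ell$. By Cramer's rule, every form satisfies on $H$
$$
\frac{\ell}{\mu_\ell}=\sum_{b\in B}\lambda_{\ell b}\frac b{\mu_b},\qquad\lambda_{\ell b}=\pm\frac{\Delta_{B-b+\ell}}{\Delta_B}\frac{\mu_b}{\mu_\ell},\qquad|\lambda_{\ell b}|=\frac{V_{B-b+\ell}}V\le1. \tag{16}
$$

**(2) Construct a box inside the window.**

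Use the $z_i$ and the values of the forms in $B$ as coordinates. For a small $\varepsilon=\varepsilon(n)$, set
$$
z_i'=z_i(1+\varepsilon t_i)\quad(i\ge2),\qquad b'=b(v)+\varepsilon\mu_b(t_b+i\tilde t_b)\quad(b\in B). \tag{17}
$$
The $3n-3$ parameters range over the cube $\mathcal Q=[-1,1]^{3n-3}$. The labels and the scales $\mu_\ell$ are kept as they are at $x$.

By Lemma 1, each normalized determinant $\Delta_{B'}/\prod_{b\in B'}\mu_b$ changes by $O(\varepsilon V)$. Hence $\Delta_B(z')=\Delta_B(z)(1+O(\varepsilon))$, and each $\lambda_{\ell b}$ changes by $O(\varepsilon)$. Since $|b(v)|\le\mu_b$, Eq. (16) yields
$$
|\ell'-\ell|\le C\varepsilon\mu_\ell\qquad\text{for every form }\ell. \tag{18}
$$
This argument also holds for complex parameters of modulus less than $2$.

By Eq. (18), all $v_i$ and $v_i-v_j$ change by relative amounts $O(\varepsilon)$. So do $Z$, $R$, $q_i^\pm$ and $s_{ij}$.

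It remains to control $T_A$. Let $\tau_A$ be its numerator in Eq. (5), and let $j=\min\bar A$. Then
$$
k_A=-K_j+\sum_{i\in A,\ i>j}z_iv_i .
$$
The ordering of the $z_i$ and the inequality $z_j\le z_{\bar A}$ imply
$$
|z_iv_i|^2\le\tau_A\quad(i\in A,\ i>j),\qquad z_j^2|v_i|^2\le\tau_A\quad(i<j).
$$
For $j\ge2$ it follows that $\mu(K_j)\le(n+1)\sqrt{\tau_A}$. For $j=1$, $K_1$ vanishes throughout the box. In both cases $k_A$ changes by $O(\varepsilon\sqrt{\tau_A})$, so $T_A$ changes by a relative amount $O(\varepsilon)$.

For small $\varepsilon$, the box therefore maps injectively into $U(x)\times\{\frac14\le R\le2\}$. In the coordinates (17),
$$
d\nu=\frac{Z\prod_iz_i}{|\Delta_B|^2}\prod_{b\in B}d^2b . \tag{19}
$$
Thus the measure (4) on the box is comparable to $\Omega\,d^{3n-3}t$, where
$$
\Omega=\frac{\big(\prod_iz_i\big)^2}{V^2}. \tag{20}
$$

**(3) Bound the integrand by its local average.**

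We use two lemmas, proved in Appendices A and B.

**Lemma 2.** *On $U(x)$, the Jacobian $J$ and every admissible $|D_k|$ are comparable to their values at $x$.*

**Lemma 3.** *Every polynomial $\mathcal N$ of degree at most $d$ in the momenta satisfies $|\mathcal N(x)|\le C\int_{\mathcal Q}|\mathcal N|\,d^{3n-3}t$.*

Combining them with step (2) gives
$$
J(x)f(x)\le C\int_{\mathcal Q}Jf\,d^{3n-3}t\le\frac{C\,\sigma(U(x))}{\Omega}. \tag{21}
$$

**(4) Bound the density from below.**

Suppose first that $z_i\ge\delta$ for all $i$ and $|\hat\ell(v)|^2\ge\delta$ for all forms. Then
$$
\rho(z_i)\ge\frac1{2Lz_i},\qquad\rho_\perp(\hat\ell(v))\ge\frac{\|\ell\|^2}{4\pi L\mu_\ell^2}. \tag{22}
$$
One factor of $L$ can be saved. Choose $j$ with $z_j|v_j|^2\ge R/n$. Then $|\hat a_{0j}(v)|^2\ge1/(2n)$. Since $\rho_\perp\ge1/(2\pi)$, the second inequality in Eq. (22) holds for $a_{0j}$ with $n$ in place of $L$.

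Evaluating Eq. (16) at $v$ for $\ell=a_{0j}$ shows that some $|\lambda_{\ell b}|\ge1/(n-1)$. There is therefore a set $B'$ containing $a_{0j}$ with $V_{B'}\ge V/(n-1)$. Keep only this term of the Cauchy–Binet sum. Equation (19), applied to $B'$, gives
$$
|\det\hat B'|^2\prod_{b\in B'}\|b\|^2=\frac{|\Delta_{B'}|^2}{Z\prod_iz_i}.
$$
Hence
$$
g\ge\frac{c}{L^{2n-3}\,\Omega}.
$$
With Eqs. (8) and (21), this yields $W\le CL^{2n-3}\sigma(U(x))$.

Now suppose that some $z_i$ or some $|\hat\ell(v)|^2$ is below $\delta$. We always have $\rho\ge1/(2L)$. Also $\sum_j\hat a_{0j}^\dagger\hat a_{0j}\ge1$ on $H$, so the matrix in Eq. (7) is at least $1/(2\pi)$ times the identity.

- If $z_i<\delta$, then $\rho(z_i)\ge1/(2L\delta)$.
- If $|\hat\ell(v)|^2<\delta$, the matrix is at least $\big[1+\hat\ell^\dagger\hat\ell/(2L\delta)\big]/(2\pi)$.

Either way $g\ge c/(\delta L^n)$, and so $W\le CL^n\delta\,W_0$. Since $n\le2n-3$, Theorem 1 follows. $\square$

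## IV. Optimality of the logarithmic factor

**Theorem 2.** *Let all masses vanish, let $f=1$, and let $\delta$ be sufficiently small in terms of $n$. Suppose that an unbiased generator has weights obeying*
$$
0\le W\le\Lambda\big[\sigma(U(x))+\delta W_0\big].
$$
*Then $\Lambda\ge cL^{2n-3}$.*

The generator in this statement may be adaptive or trained, and it may know $f$.

*Proof.* Divide the assumed inequality by the bracket and average. Unbiasedness gives
$$
\Lambda\ge\int\frac{d\Phi^0_n}{\sigma(U(x))+\delta\,\Phi_n^0}. \tag{23}
$$
Use the coordinates $z_j,K_j$ with $j=2,\dots,n$, for ordered $z_j$ and $R\in[\frac12,1]$. For this channel $|\Delta_B|=\prod z_i$, so Eqs. (4) and (19) give a measure comparable to $\prod_j(dz_j/z_j)\,d^2K_j$.

Write $T_j=T_{\{1,\dots,j-1\}}(x)$. On $U(x)$ we have $z_j'\asymp z_j$ and $|K_j'|^2\le CT_j$. Therefore
$$
\sigma(U(x))\le C\prod_{j=2}^nT_j .
$$
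Let $\eta=\delta^{1/(3n^2)}$, and restrict Eq. (23) to the region
$$
\eta^3\le\frac{z_j}{z_{j-1}}\le\eta^2\ \ (2\le j\le n),\qquad\eta\le\frac{|K_j|^2}{z_n}\le1\ \ (2\le j<n),\qquad\frac12\le\frac{|K_n|^2}{z_n}\le\frac34 .
$$
Here $z_iv_i=K_i-K_{i+1}$, with $K_1=K_{n+1}=0$, so $|z_iv_i|^2\le4z_n$. For small $\eta$ this has two consequences:

- $R=|K_n|^2/z_n+O(\eta^2)$ lies in $[\frac12,1]$, because the correction is positive.
- The second term in the numerator of $T_j$ is at most $4n^2\eta^2z_n$, so $T_j\asymp|K_j|^2$.

Moreover, $\prod_j|K_j|^2\ge(\eta z_n)^{n-1}\ge\delta$. Hence
$$
\Lambda\ge c\int\prod_{j=2}^n\frac{dz_j}{z_j}\frac{d^2K_j}{|K_j|^2}\ge c\Big(\ln\frac1\eta\Big)^{(n-1)+(n-2)}\ge cL^{2n-3}.\qquad\square
$$

Theorem 2 concerns the local bound (10). A generator tuned to the total rate of one process can do better than Eq. (11).

## V. Analytic results for lepton collisions

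### A. Top-quark and Higgs production

Consider the processes (2) with $l=e,\mu$ and $\sqrt s\ge1$ TeV, in the SM or with the SMEFT operator of Ref. [11]. We keep $m_l>0$, give time-like $W,Z,H,t$ lines their widths, and impose no cuts. Here $n=5$, so Eq. (7) is a $4\times4$ determinant built from 19 forms. For comparison, Ref. [11] uses 118, 86 and 216 diagram channels for the three SMEFT processes.

*The matrix elements are admissible.* Time-like photon and neutrino lines have $M=0$. A time-like charged-lepton or $b$ line leads to a set containing either the same flavour or a top quark. The remaining time-like lines have widths.

For a space-like line, the side containing the top quark has total mass above $2m_l$. The other side either contains a particle of mass at least $m_l$ or consists only of neutrinos. In the latter case the exchanged particle is charged, so $M\ge m_l$.

Theorem 1 thus applies, with one constant for all energies, both lepton masses and all values of the SMEFT coefficient.

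*The matrix elements are bounded at each energy.* Every time-like line without a width leads to at least two massive particles, so its denominator cannot vanish. By Eqs. (A2) and (A3), a space-like denominator can vanish only for a lepton line with $A=\{\nu,\bar\nu\}$ and $P_A\to0$. There $|D|$ is at least proportional to $E_\nu+E_{\bar\nu}$. The two neutrino spinors compensate this factor, and no diagram contains two such lines.

*The required resolution is a power of the energy.* At fixed masses and couplings, $W_0$ is a bounded, nonzero semialgebraic function of $s$ and of the coordinates $(z_i,\sqrt{z_i}\,v_i)_{i\ge2}$. In these coordinates the measure (4) is comparable to Lebesgue measure in each ordered sector.

Let $r(s)$ be the supremum of the radii of coordinate balls on which $W_0\ge\frac12\sup W_0$. It is semialgebraic, and it is positive by continuity. It therefore exceeds a fixed power of $1/s$ for large $s$ [16]. So does $\mathcal E_0\ge c\,r^{3n-3}$.

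We may thus take $\delta$ to be a power of $1/s$. Equation (11) gives, for all three processes,
$$
\mathcal E\ge\frac{\text{const}}{\ln^7s}\qquad(s\to\infty). \tag{24}
$$
The same argument at fixed $s$ gives $\mathcal E\ge\text{const}/|\ln m_l|^7$ as $m_l\to0$.

### B. Soft emission and single-diagram channels

The mappings of Ref. [11] do not obey such a bound in general. Consider $l\bar l\to\gamma^*\to\chi\bar\chi V$, where $\chi$ is a massless fermion and $V$ is a massive vector boson coupled only to $\chi$. Put $u=m_V^2/s$, $y_1=(p_\chi+p_V)^2/s$ and $y_2=(p_{\bar\chi}+p_V)^2/s$. After integration over orientations, the distribution is [17]
$$
\frac{d\sigma}{dy_1dy_2}\propto\frac{(1+u-y_1)^2+(1+u-y_2)^2}{y_1y_2}-\frac u{y_1^2}-\frac u{y_2^2},
$$
on the region $y_1y_2\ge u$, $y_1+y_2\le1+u$. Its integral is $O(\ln^2u)$.

Let $S$ be the square $2\sqrt u\le y_1,y_2\le4\sqrt u$. The integral over $S$ is of order one, so $\sigma(S)/\sigma\ge c/\ln^2u$ for small $u$.

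There are two diagrams. In each channel, the unit `dshat` of Ref. [11] draws one $y_i$ logarithmically. The isotropic decay `ph2s` then makes the other uniform over a range of order one. Both channels therefore reach $S$ with probability $P(S)\le C\sqrt u/|\ln u|$.

Any unbiased weights satisfy $\sigma(S)\le P(S)\sup W$. Hence
$$
\mathcal E_{\rm SDE}\le C\,\frac{m_V}{\sqrt s}\,\ln\frac s{m_V^2}. \tag{25}
$$
This holds for all channel probabilities and all ways of dividing the integrand between the channels, so no choice of gauge improves it.

The matrix element is bounded and admissible. The argument leading to Eq. (24), now with $n=3$, gives $\mathcal E\ge\text{const}/\ln^3s$ for the determinantal generator. Both generators are compared here before any adaptation.

## VI. Summary

We have constructed a multi-channel generator that depends only on the external masses, the energy and a resolution $\delta$. Its density is the single determinant (7). For every admissible tree-level matrix element, its weights obey the local bound (10), whose power $L^{2n-3}$ is optimal. This gives an efficiency guarantee at arbitrarily high energy for the processes studied numerically in Ref. [11]. In the soft-emission example, it replaces a power loss by a logarithmic one.

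The constant $C$ has not been evaluated. It grows with the multiplicity and as resonances become narrower, so we claim no speed-up over tuned generators at any particular energy.

Existing mappings, such as Breit–Wigner channels, can nevertheless be kept. Draw with equal probability from our generator and from another one of known density, assigning a uniform $R\in[\frac12,1]$ to points of the latter. If $W'$ is its weight, the combined weight is
$$
\frac{2}{1/W+1/W'}\le2\min(W,W').
$$
Any such generator thus acquires the guarantee (10) while losing at most a factor two in its own efficiency.

## Appendix A: Propagator denominators in a window

We prove Lemma 2. Call a nonnegative function *stable* if its values at $x$ and at $x'\in U(x)$ are always comparable. Nonnegative constants and basic invariants are stable. So are sums, products, quotients and roots of stable functions, and functions comparable to stable ones.

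It follows that $\xi$, $e_i$, $E_i$, $J$ and
$$
\eta_i=E_i-\xi e_i=\frac{m_i^2}{E_i+\xi e_i}\le m_i
$$
are stable. Since $p_i=\xi q_i+\eta_i(1,\vec0)$, so are
$$
p_i^\pm=\xi q_i^\pm+\eta_i,\qquad|p_i^\perp|^2=\xi^2q_i^+q_i^-,\qquad p_i\cdot p_j=\tfrac12\xi^2s_{ij}+\xi(\eta_ie_j+\eta_je_i)+\eta_i\eta_j .
$$

### 1. Time-like lines

We have
$$
P_A^2-M^2=\Big(\sum_Am_i^2-M^2\Big)+2\sum_{i<j\in A}p_i\cdot p_j .
$$
If $M^2\le\sum_Am_i^2$, this is stable, and so is $|D|$. If instead $\Gamma\ge\gamma M$, then $|D|\asymp P_A^2+M^2+M\Gamma$, which is stable.

### 2. Space-like lines

Write $p_a^+=p_b^-=1-\theta$ and $p_a^-=p_b^+=\theta$. Then $\theta(1-\theta)=m^2$ and $\theta\le\frac43m^2$. It suffices to show that the following quantity is stable:
$$
X=M^2-\kappa^2=M^2+|P_A^\perp|^2+\alpha\beta,\qquad\alpha=P_{\bar A}^+-\theta,\quad\beta=P_A^--\theta. \tag{A1}
$$
The basic invariants are symmetric under exchange of the beams, so we may assume that $\bar A$ has total mass at least $2m$. Then $P_{\bar A}^+\ge P_{\bar A}^2\ge3\theta$, and hence $\alpha\asymp P_{\bar A}^+$.

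Suppose that $M\ge m$. Equation (A1) can be rewritten as
$$
X=(M^2-m^2)+\theta P_A^++|P_A^\perp|^2+\alpha P_A^- . \tag{A2}
$$
The last two terms together are comparable to $T_A+P_{\bar A}^+P_A^-$. Thus $X$ is stable.

Otherwise $A$ contains a particle $j$ with $m_j\ge m$. With $A'=A\setminus\{j\}$,
$$
\beta=P_{A'}^-+\frac{|p_j^\perp|^2+(m_j^2-m^2)+\theta(\alpha+P_{A'}^+)}{p_j^+}. \tag{A3}
$$
Every term is nonnegative and stable. We also have $\beta\ge\frac12\xi Q_A^-$, as two cases show.

- If $\xi q_j^+\ge\eta_j$, then $\xi q_j^-\le2|p_j^\perp|^2/p_j^+$, and Eq. (A3) gives the claim.
- If $\xi q_j^+<\eta_j$, then $p_j^+\le2m_j$. Hence $p_j^-\ge m_j/2\ge2\theta$, and $\beta\ge\frac12P_A^-$.

Consequently $X\asymp M^2+T_A+P_{\bar A}^+\beta$, which is stable. $\square$

## Appendix B: Mean-value inequality for the numerator

We prove Lemma 3.

### 1. Holomorphic extension

Let the parameters in Eq. (17) be complex, with moduli below $2$. Continue $\bar v$ as an independent vector $\tilde v$, defined by the values $\overline{b(v)}+\varepsilon\mu_b(t_b-i\tilde t_b)$. Equation (18) applies to both $v'$ and $\tilde v'$.

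Each $z_i'$ and each $z_i'v_i'\tilde v_i'$ is therefore within relative distance $O(\varepsilon)$ of its positive value at $x$. The massless momenta (3) are holomorphic, and $e_i'=e_i(1+O(\varepsilon))$.

For $|\xi'/\xi-1|\le\epsilon_1$, with $\epsilon_1$ small, the roots $E_i'=(m_i^2+\xi'^2e_i'^2)^{1/2}$ are holomorphic, and
$$
\sum_iE_i'-1=\Big(\sum_i\frac{\xi^2e_i^2}{E_i}\Big)\Big(\frac{\xi'}\xi-1\Big)+O(\epsilon_1^2+\varepsilon).
$$
The first bracket is at least $\xi^2\ge\frac14$, by the Cauchy–Schwarz inequality. Fix $\epsilon_1$ and take $\varepsilon\ll\epsilon_1$. Rouché's theorem gives a unique simple zero $\xi'$, which is holomorphic in the parameters and is the physical root when they are real. Thus $h=\mathcal N(p')$ is holomorphic on the polydisc of radius $2$.

### 2. Reduction to one variable

Fix all parameters but one, called $t$. Then $h(t)$ is obtained from $t$ by a bounded number of arithmetic operations and solutions of polynomial equations of bounded degree. In particular, $\xi'$ is a root of $\prod_\pm(1-\sum_i\pm E_i')$. This is a polynomial in $\xi'^2$, and it is nonzero at $\xi'=0$ because $\sum m_i<1$.

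Hence $h$ satisfies an irreducible polynomial equation in $(t,h)$ whose degree is bounded by some $p=p(n,d)$. Unless it is constant, $h$ takes each value at most $p$ times.

Cartwright's theorem [18] states that if $F=\sum F_kw^k$ is holomorphic in $|w|<1$ and takes each value at most $p$ times, then
$$
\max_{|w|\le r}|F|\le A(p)\,(1-r)^{-2p}\max_{k\le p}|F_k|\qquad(0<r<1).
$$
Apply it to $F(w)=h(2w)$, normalized by $\max_{k\le p}|F_k|=1$. These functions form a normal family, and none of their limits vanishes identically. The integral $\int_{-1}^1|h|\,dt$ is therefore bounded below by a positive constant depending only on $p$. Since $|h(0)|\le1$ in this normalization,
$$
|h(0)|\le C(p)\int_{-1}^1|h(t)|\,dt .
$$
This inequality is homogeneous in $h$ and also holds for constant $h$. Related inequalities for algebraic functions are given in Ref. [19]. Applying it successively to the $3n-3$ parameters proves Lemma 3. $\square$

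## References

[1] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.

[2] R. Kleiss and R. Pittau, Comput. Phys. Commun. 83 (1994) 141.

[3] F. Maltoni and T. Stelzer, JHEP 02 (2003) 027.

[4] T. Heimel, O. Mattelaer and R. Winterhalder, arXiv:2602.06895.

[5] T. Heimel, O. Mattelaer, D. Massaro and R. Winterhalder, arXiv:2610.17177.

[6] E. Bothmann, T. Janßen, M. Knobbe, B. Schmitzer and F. Sinz, arXiv:2604.03511.

[7] A. van Hameren and C. G. Papadopoulos, Eur. Phys. J. C 25 (2002) 563.

[8] C. W. Bauer, F. J. Tackmann and J. Thaler, arXiv:0801.4028; J. Altmann, H. T. Li, L. Scyboz and P. Skands, arXiv:2507.00111.

[9] E. Bothmann et al., arXiv:2302.10449.

[10] S. Argyropoulos et al., *Physics simulations with MadGraph7*, arXiv:2612.27381.

[11] K. Hagiwara, J. Kanzaki, F. Maltoni, K. Mawatari and Y.-J. Zheng, arXiv:2603.01139.

[12] K. Hagiwara, J. Kanzaki and K. Mawatari, Eur. Phys. J. C 80 (2020) 584; J. Chen, K. Hagiwara, J. Kanzaki and K. Mawatari, Eur. Phys. J. C 83 (2023) 922.

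[13] M. Borinsky, arXiv:2008.12310; M. Borinsky and M. Fraaije, arXiv:2504.09613.

[14] A. Cohen and G. Migliorati, SMAI J. Comput. Math. 3 (2017) 181.

[15] P. Cox and T. Melia, arXiv:1809.09325; A. J. Larkoski and T. Melia, arXiv:2008.06508.

[16] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Sec. 2.6.

[17] Yu. L. Dokshitzer, G. Marchesini and B. R. Webber, Nucl. Phys. B 469 (1996) 93.

[18] M. L. Cartwright, Math. Ann. 111 (1935) 98; W. K. Hayman, *Multivalent Functions*, 2nd ed. (Cambridge, 1994), Ch. 2.

[19] N. Roytwarf and Y. Yomdin, Ann. Inst. Fourier 47 (1997) 825.
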